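\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}

\begin{document}

\title{Cyclotomic Gaps and Jumps: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Camburu, Ciolan, Luca, Moree and Shparlinski (2016) used double Kloosterman
sums to find infinitely many ternary cyclotomic polynomials $\Phi_n$ whose
coefficients have at most $n^{7/8+o(1)}$ jumps. We give a short elementary
proof, which moreover yields the optimal exponent $1/3$. We also shorten
the proof of their main result on maximum gaps and sharpen its error term.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $n>1$, the {\it $n$th cyclotomic polynomial\/} is given by
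\begin{equation}
\label{eq:prod}
\Phi_n(Z)=\prod_{d\mid n}(1-Z^d)^{\mu(n/d)}=\sum_{k=0}^{\varphi(n)}a_n(k)Z^k,
\end{equation}
with $\mu$ and $\varphi$ the functions of M\"obius and Euler. We set
$a_n(k)=0$ for all other integers $k$. The cofactor
$\Psi_n(Z)=(Z^n-1)/\Phi_n(Z)$ is the {\it inverse cyclotomic polynomial\/}.
We call $n$ {\it ternary\/} if it is a product of three distinct odd primes.

The literature on these coefficients is surveyed by Sanna~\cite{San}. Our
subject is the two principal results on ternary $n$ of Camburu, Ciolan, Luca,
Moree and Shparlinski~\cite{CCLMS}.

One of them,~\cite[Theorem~4.1]{CCLMS}, says that for infinitely many ternary
$n$ the sequence $a_n(k)$ has at most $n^{7/8+o(1)}$ jumps. Its proof combines
a bound of Duke, Friedlander and Iwaniec~\cite{DFI} for bilinear forms with
Kloosterman fractions, the Erd\H{o}s--Tur\'an inequality, and an exact formula
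of Bzd{\c e}ga~\cite{Bzd-J} which rests on a long case analysis. In
Section~\ref{sec:jumps} we dispense with all three. We need
only~\eqref{eq:prod}, the pigeonhole principle and the elementary Mertens
formula, and we obtain $1/3$ in place of $7/8$.

The other,~\cite[Theorem~2.2]{CCLMS}, counts the integers left out by a formula
for the maximum gap of $\Psi_n$. A shorter derivation is given in
Section~\ref{sec:gaps}. The two sections are independent of each other.

Throughout, $\ell$, $p$, $q$ and $r$ are primes, and $\pi(y)$ counts the primes
up to $y$. Both $U\ll V$ and $U=O(V)$ mean that $|U|/V$ is bounded, and a
subscript names a parameter on which the bound may depend. We use the classical
estimates
\begin{align}
\pi(y)&=\frac{y}{\log y}+O\left(\frac{y}{(\log y)^2}\right),\label{eq:pnt}\\
\sum_{\ell\le y}\frac1\ell&=\log\log y+\alpha+O\left(\frac{1}{(\log y)^2}\right),
\label{eq:mert}
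\end{align}
where $y\ge2$ and $\alpha$ is a constant, see~\cite[Theorems~1 and~5]{RS}.
Section~\ref{sec:jumps} requires only~\eqref{eq:mert}, and only with the error
term $o(1)$.

\section{Maximum gap}
\label{sec:gaps}

\subsection{Definitions and background}

The {\it maximum gap\/} $g(F)$ of a polynomial $F$ is the largest difference
between the exponents of two consecutive nonzero terms. Hong, Lee, Lee and
Park~\cite{HLLP} showed that $g(\Psi_n)=2n/p-\deg\Psi_n$ for every ternary $n$
with least prime factor $p$, except possibly for the members of
$$
\cR_3=\{pqr~:~p<q<r,\ q<4(p-1),\ r<p^2\}.
$$
We write $\cR_3(x)=\cR_3\cap[1,x]$.

\subsection{The asymptotic formula}

The next statement is~\cite[Theorem~2.2]{CCLMS} with a factor $\log\log x$
removed from the error term. The order of summation and the final integral are
those of~\cite{CCLMS}. The saving comes from cutting at exactly $p=x^{1/4}$,
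after which both $r<p^2$ and $r>q$ can be dropped from the start.

\begin{theorem}
\label{thm:gaps}
As $x\to\infty$, we have
$$
\#\cR_3(x)=\frac{cx}{(\log x)^2}+O\left(\frac{x}{(\log x)^3}\right),
\qquad c=(1+\log4)\log4.
$$
\end{theorem}

\begin{proof}
Put $L=\log x$. The number of $pqr\in\cR_3(x)$ with $p\le x^{1/4}$ is at most
$\pi(x^{1/4})\pi(4x^{1/4})\pi(x^{1/2})\ll x/L^3$. All the others have
$$
x^{1/4}<p\le x^{1/3},\qquad p<q<4(p-1),\qquad r\le x/(pq).
$$
Conversely, these inequalities imply $r<x/p^2<p^2$, and at most
$\pi(4x^{1/3})^3\ll x/L^3$ of their solutions have $r\le q$. Therefore
\begin{equation}
\label{eq:double}
\#\cR_3(x)=\sum_{x^{1/4}<p\le x^{1/3}}\ \sum_{p<q<4(p-1)}
\pi\left(\frac{x}{pq}\right)+O\left(\frac{x}{L^3}\right).
\end{equation}
Write $p=x^u$, so that $1/4<u\le1/3$ and $\log(x/(pq))=(1-2u)L+O(1)$.
By~\eqref{eq:pnt} and~\eqref{eq:mert}, uniformly in $p$ and $q$,
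\begin{align*}
\pi\left(\frac{x}{pq}\right)&=\frac{x}{pq(1-2u)L}\bigl(1+O(1/L)\bigr),\\
\sum_{p<q<4(p-1)}\frac1q&=\log\frac{\log(4p-4)}{\log p}+O(1/L^2)
=\frac{\log4}{uL}\bigl(1+O(1/L)\bigr).
\end{align*}
Thus, with $f(u)=1/(u(1-2u))$, the double sum in~\eqref{eq:double} equals
$$
\bigl(1+O(1/L)\bigr)\frac{x\log4}{L^2}
\sum_{x^{1/4}<p\le x^{1/3}}\frac1p\,f\left(\frac{\log p}{L}\right).
$$
On $[1/4,1/3]$ the function $f$ is smooth, and~\eqref{eq:mert} gives
$\sum_{x^{1/4}<p\le x^u}1/p=\log(4u)+O(1/L)$. So, by partial summation, the last
displayed sum over $p$ differs by $O(1/L)$ from
$$
\int_{1/4}^{1/3}f(u)\frac{du}{u}
=\int_{1/4}^{1/3}\left(\frac1{u^2}+\frac2u+\frac4{1-2u}\right)du=1+\log4,
$$
as required.
\end{proof}

\section{Bound on jumps}
\label{sec:jumps}

\subsection{Definitions and background}

Let $n$ be ternary. Gallot and Moree~\cite{GaMo} found that the differences
$a_n(k)-a_n(k-1)$ take only the values $0$ and $\pm1$. As $\Phi_n$ is
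palindromic, the values $1$ and $-1$ occur equally often, say $J_n$ times each.

Bzd{\c e}ga~\cite{Bzd-J} proved that $J_n>n^{1/3}$ always holds. He raised the
question of whether the exponent $1/3$ is optimal, and showed that it is under
Schinzel's Hypothesis~H. Unconditionally,~\cite[Theorem~4.1]{CCLMS} gives
\begin{equation}
\label{eq:78}
J_n\ll n^{7/8+o(1)}\qquad\text{for infinitely many ternary } n.
\end{equation}
This is the bound recorded in~\cite{San}, and we know of no later improvement
or second proof. It is contained in the following result.

\begin{theorem}
\label{thm:jumps}
For every $\delta>0$ there are infinitely many ternary $n$ with
$$
J_n\le n^{1/3+\delta}.
$$
\end{theorem}

The closest precedent for our argument concerns two primes.
Hildebrand~\cite{Hil}, using sets of integers that go back to
Heath-Brown~\cite{HB}, showed that $m$ and $m+1$ infinitely often both have a
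prime factor larger than $m^{1-\varepsilon}$. From this, Bzd{\c e}ga~\cite{Bzd-S}
obtained polynomials $\Phi_{pq}$ with very few terms. We carry this idea over to
three primes, proving what we need directly.

\subsection{Preparations}

We first show that $J_{pqr}$ is small if any two of $p$, $q$, $r$ have small
multiples that are consecutive integers. Up to the constant, this also follows
from~\cite[Theorem~4]{Bzd-C}, which is proved by integration over the unit
circle. Our proof is modelled instead on the classical expression of $\Phi_{pq}$
through geometric sums, see~\cite{LaLe}.

\begin{lemma}
\label{lem:norm}
Let $n=pqr$ be ternary. If
$$
|aq-br|=|cr-dp|=|ep-fq|=1
$$
for some positive integers $a,b,c,d,e,f\le H$, then
$$
J_n\le 8H^2\max\{p,q,r\}.
$$
\end{lemma}

\begin{proof}
Let the {\it length\/} of a polynomial be the sum of the absolute values of its
coefficients. It is subadditive, submultiplicative, and unaffected by factors
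$\pm Z^j$. The length of $(1-Z)\Phi_n(Z)$ is at least $2J_n$, since its
coefficients are the numbers $a_n(k)-a_n(k-1)$.

Put $X=Z^{qr}$, $Y=Z^{rp}$ and $W=Z^{pq}$. By~\eqref{eq:prod},
\begin{equation}
\label{eq:quot}
(1-Z)\Phi_n(Z)=\frac{(1-Z^n)(1-Z^p)(1-Z^q)(1-Z^r)}{(1-X)(1-Y)(1-W)}.
\end{equation}
The degrees in $Z$ of $W^a$ and $Y^b$ differ by $p|aq-br|=p$. Hence $1-Z^p$
equals $(1-W^a)-(1-Y^b)$, up to a factor $\pm Z^j$ with $j\in\mathbb Z$.
Treating $q$ and $r$ in the same way, we may replace $1-Z^p$, $1-Z^q$ and
$1-Z^r$ in~\eqref{eq:quot} by
\begin{gather*}
(1-W^a)-(1-Y^b),\qquad (1-X^c)-(1-W^d),\\
(1-Y^e)-(1-X^f).
\end{gather*}

Multiplying out these three differences splits the quotient into eight terms.
The numerator of each is $\pm(1-Z^n)$ times three binomials, one from each
difference. None of the letters $X$, $Y$, $W$ occurs in all three differences,
so two of the three binomials involve different letters. Dividing these two by
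the matching factors of the denominator gives two geometric sums, each of length
at most $H$. The third factor of the denominator divides
$$
1-Z^n=1-X^p=1-Y^q=1-W^r,
$$
with a quotient of length $p$, $q$ or $r$. The unused binomial has length $2$.
Thus $2J_n\le 8\cdot H^2\cdot\max\{p,q,r\}\cdot2$.
\end{proof}

The consecutive multiples come from the following well-known construction,
a weak form of the one in~\cite{HB}.

\begin{lemma}
\label{lem:set}
For every $k\ge1$ there are $k$ distinct positive integers such that the
difference of any two of them divides both.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. If $b_1,\ldots,b_k$ have the property and
$M=b_1\cdots b_k$, then so do $M,M+b_1,\ldots,M+b_k$. Indeed, $b_i$ divides $M$,
and $b_i-b_j$ divides each of $b_i$, $b_j$ and $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jumps}}

\begin{proof}
Fix $0<\varepsilon<1/2$ and an integer $k>4/\varepsilon$. Take $b_1,\ldots,b_k$
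as in Lemma~\ref{lem:set}, and let $B\ge k$ be the largest of them. For $i\ne j$
and any integer $t$ we have
\begin{equation}
\label{eq:unit}
\frac{b_j}{|b_i-b_j|}\,(b_it+1)-\frac{b_i}{|b_i-b_j|}\,(b_jt+1)=\pm1,
\end{equation}
where both fractions are positive integers not exceeding $B$. In particular,
the numbers $b_1t+1,\ldots,b_kt+1$ are pairwise coprime.

Let $\cL$ be the set of primes in $(x^{1-\varepsilon},x]$. By~\eqref{eq:mert},
the sum of their reciprocals tends to $-\log(1-\varepsilon)>\varepsilon$ as
$x\to\infty$. So for all large $x$,
$$
\sum_{\ell\in\cL}\frac1\ell>\varepsilon,\qquad x^{1-\varepsilon}>B,
\qquad x^{2-2\varepsilon}>Bx+1.
$$
A prime $\ell\in\cL$ does not divide $b_i$, and hence divides $b_it+1$ for at
least $\lfloor x/\ell\rfloor\ge x/(2\ell)$ positive integers $t\le x$. The number
of triples $(t,i,\ell)$ with $1\le t\le x$, $1\le i\le k$, $\ell\in\cL$ and
$\ell\mid b_it+1$ is therefore at least
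$$
\frac{kx}{2}\sum_{\ell\in\cL}\frac1\ell>2x.
$$
Thus some $t$ occurs in three triples. Their indices $i$ are distinct, because
a product of two primes from $\cL$ exceeds $Bx+1$. By coprimality their primes
$p$, $q$, $r$ are distinct too, and so $n=pqr$ is ternary.

The three corresponding numbers $b_it+1$ are multiples of $p$, $q$ and $r$, with
cofactors at most $(Bx+1)/x^{1-\varepsilon}\le2Bx^\varepsilon$.
By~\eqref{eq:unit}, Lemma~\ref{lem:norm} applies with $H=2B^2x^\varepsilon$.
Since $n>x^{3-3\varepsilon}$, it gives
\begin{equation}
\label{eq:final}
J_n\le32B^4x^{1+2\varepsilon}\ll_\varepsilon
n^{(1+2\varepsilon)/(3-3\varepsilon)}.
\end{equation}
Letting $x\to\infty$ produces infinitely many such $n$, and the exponent is
less than $1/3+\delta$ once $\varepsilon$ is small enough.
\end{proof}

\begin{rem}
For~\eqref{eq:78} alone, the single choice $\varepsilon=1/3$, $k=13$ suffices,
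as~\eqref{eq:final} then reads $J_n\ll n^{5/6}$.
\end{rem}

\begin{rem}
\label{rem:MT}
If one admits a deep result, then $\delta$ can be removed. The Maynard--Tao
theorem (see~\cite{May}, and~\cite[Section~1]{BFT} for this formulation)
provides a $k$ with the following property. Given $k$ pairwise nonproportional
integer linear forms $g_it+h_i$ with $g_i>0$, whose product has no fixed prime
divisor, at least three of them are prime for infinitely many positive integers
$t$. The forms $b_it+1$ qualify, since their product is $1$ at $t=0$. For three
prime values $p,q,r\in(t,Bt+1]$ with $t\ge2$, Lemma~\ref{lem:norm} applies with
$H=B$. Hence $J_n\le16B^3n^{1/3}$ for infinitely many ternary $n$, where $B$ is
now an absolute constant.
\end{rem}

\section{Recapitulation}

On maximum gaps:
\begin{itemize}
\item The asymptotic formula of~\cite{CCLMS} for $\#\cR_3(x)$ has a shorter
proof, with error term $O(x/(\log x)^3)$ (Theorem~\ref{thm:gaps}).
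\end{itemize}

On jumps:
\begin{itemize}
\item The bound~\eqref{eq:78} of~\cite{CCLMS} needs neither exponential sums nor
an exact formula for $J_n$. An elementary argument gives the optimal exponent
$1/3$, which answers the question of~\cite{Bzd-J} (Theorem~\ref{thm:jumps}).
\item By the Maynard--Tao theorem, which is used nowhere else, the lower bound
$J_n>n^{1/3}$ is sharp up to a constant factor (Remark~\ref{rem:MT}).
\end{itemize}

\end{document}
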